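\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Volume growth and harmonic functions]{Volume growth and the number of harmonic functions of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
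Li and Tam asked whether a manifold with nonnegative Ricci curvature and volume growth $O(r^k)$ has at most as many harmonic functions of growth order $d$ as $\R^k$. We show that for every $k>3$ this fails even in order of magnitude: the dimension can grow like an arbitrarily large power of $d$. For volume growth at most quadratic, we prove the predicted order in all dimensions. Along the way we show that some asymptotic cone has essential dimension at most the order of volume growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a complete noncompact Riemannian manifold with $\Ric\ge0$. Fix $o\in M$ and write $V(r)=\Vol B(o,r)$. The harmonic functions of growth order at most $d$ form the space
\[
\mathcal H_d(M)=\{u:\ \Delta u=0,\ |u|\le C(1+\dist(o,\cdot))^d\text{ for some }C\}.
\]
We study the counting function $h_d(M)=\dim\mathcal H_d(M)$. On Euclidean space it counts harmonic polynomials, and $h_d(\R^k)\sim\frac{2}{(k-1)!}d^{k-1}$ as $d\to\infty$.

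Yau conjectured that $h_d(M)$ is finite, and asked whether $h_d(M)\le h_d(\R^n)$. In 1989 Li and Tam \cite{LT89} settled the case $d=1$ with a bound that involves only the volume growth: if $V(r)=O(r^k)$, then $h_1(M)\le k+1$. This led to their question (see also the survey \cite{Li00}) whether
\begin{equation}\label{LT}
V(r)=O(r^k)\quad\text{implies}\quad h_d(M)\le h_d(\R^k)
\end{equation}
for all positive integers $d$. The answer is yes for surfaces \cite{LT91}, and for $k=1$ by a theorem of Sormani \cite{So00}. Colding and Minicozzi \cite{CM97} proved that $h_d(M)$ is finite. The bound
\begin{equation}\label{CML}
h_d(M)\le C(n)d^{n-1}
\end{equation}
is due to Colding--Minicozzi \cite{CM98} and Li \cite{Li97}, and \cite{CM98} improves it to $o(d^{n-1})$ when $V(r)=o(r^n)$. For sharper results on special classes of manifolds see \cite{Hu23,CL26}.

The recent preprints \cite{OA1,OA2} give counterexamples to the exact inequality \eqref{LT} with $k=n$. By \eqref{CML}, such examples can exceed the Euclidean count only by a bounded factor. In \cite{OA2} the factor is any number below $9/4$, and the metric may depend on $d$. They leave open the following weak form of the question of Li and Tam, which for $k=n$ is answered by \eqref{CML}.

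\begin{question}\label{Q}
If $\Ric\ge0$ and $V(r)=O(r^k)$, is $h_d(M)=O(d^{k-1})$ as $d\to\infty$?
\end{question}

We show that the answer is no, and that no other exponent depending only on $k$ will do.

\begin{thm}[Main Theorem]\label{main}
There is an absolute constant $C_0$ with the following property. Let $3<k\le4$, $q>2$ and $n\ge C_0\,q\left(q+\frac1{k-3}\right)$. Then $M=\R^n$ carries a complete smooth metric with $\Ric\ge0$ such that, for some constant $C$,
\[
C^{-1}r^k\le V(r)\le Cr^k,\qquad C^{-1}d^{\,q}\le h_d(M)\le Cd^{\,q}
\]
for all $r\ge1$ and $d\ge1$.
\end{thm}

Thus Question \ref{Q} has a negative answer for every $k>3$. For instance, an $n$-manifold with the volume growth of $\R^4$ can have $h_d$ of order $d^{c\sqrt n}$, where $d^3$ was predicted.

For slow volume growth the prediction is correct. Define the order of volume growth by
\[
k(M)=\liminf_{r\to\infty}\frac{\log V(r)}{\log r}.
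\]

\begin{thm}\label{quadratic}
Let $M^n$ be complete and noncompact with $\Ric\ge0$.
\begin{enumerate}
\item If $k(M)<2$, then $h_d(M)\le2$ for all $d$.
\item If $k(M)=2$, then $h_d(M)\le C_1d$ for all $d\ge1$, with an absolute constant $C_1$.
\end{enumerate}
\end{thm}

Part (1) extends the dimension bound that follows from \cite{So00} from linear growth to every order below two. We do not decide Question \ref{Q} for $2<k\le3$. Among integers, $k=3$ is the only value left.

Our upper bounds for $h_d$ use a counting argument similar to that of He and Wang \cite{HW24} for the Steklov counting function. They control the growth of a whole space of harmonic functions by a frequency on the level sets of a potential function. They then run the trace argument of Li \cite{Li97}, using the volumes of small balls in place of a volume comparison hypothesis. In our setting this bounds $h_d$, roughly, by the number of balls of radius $r/d$ needed to cover a level set of size $r$. So we have to decide whether volume growth controls that number. The counting argument is given in Section \ref{sec:freq}.

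In Section \ref{sec:construct} we build manifolds for which the covering number is large, and in Section \ref{sec:count} we show that the resulting bound for $h_d$ is attained. At large scales these manifolds have a singularity of Grushin type. Such singularities were found in Ricci limit spaces by Pan and Wei \cite{PW22}, and their effect on Weyl's law by Dai, Honda, Pan and Wei \cite{DHPW23}. They require a weight that vanishes to high order, and on a metric cone such a weight forces fast volume growth. We avoid this by using a self-similar metric that is not a cone. The weight is then realized by a small sphere factor, as in Lott \cite{Lo03}.

For Theorem \ref{quadratic} we take the potential function $f=-t\log p_t$, where $p_t$ is the heat kernel, and study the tensor $T=\frac12g-\n^2f$, which has the same form as one in \cite{HW24}. In Section \ref{sec:cones} we show that on asymptotic cones the trace of $T$ averages to zero over all scales. This has a geometric consequence.

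\begin{thm}\label{cones}
Let $M^n$ be complete and noncompact with $\Ric\ge0$. Then some asymptotic cone of $M$ has essential dimension at most $k(M)$.
\end{thm}

Ye \cite{Ye25} asked whether $k(M)$ bounds the dimension of some asymptotic cone, and proved this for the upper box dimension when $M$ is conic at infinity. Theorem \ref{cones} needs no such hypothesis. For the box dimension the hypothesis cannot be dropped, by Remark \ref{box}. Theorem \ref{quadratic} is proved in Section \ref{sec:quad}.

\section{Frequency of a space of harmonic functions}\label{sec:freq}

Let $(X,\dist,\m)$ be a complete $n$-manifold with $\Ric\ge0$, or more generally an $\mathrm{RCD}(0,n)$ space. Such a space is volume doubling and has a Poincar\'e inequality. Hence a function $u$ that is harmonic on $B(x,\rho)$ satisfies the mean value inequality
\begin{equation}\label{mvi}
u(x)^2\le\frac{C(n)}{\m(B(x,\rho))}\int_{B(x,\rho)}u^2 .
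\end{equation}
Let $b\ge0$ be a proper $1$-Lipschitz function on $X$. Let $E$ be a space of harmonic functions on $\{b<R\}$ of finite dimension $N\ge1$, and put $G_r(u,v)=\int_{b<r}uv$. We only use radii $r$ for which $G_r$ is finite and positive definite on $E$.

\begin{definition}
For $r_1<r_2$, the \emph{frequency} of $E$ on $[r_1,r_2]$ is
\[
U(r_1,r_2)=\frac{\log\det G_{r_2}-\log\det G_{r_1}}{N\log(r_2/r_1)}\ \ge0 .
\]
\end{definition}

The frequency does not depend on the basis of $E$. If $[r_1,r_2]$ is cut into intervals of equal ratio, then $U(r_1,r_2)$ is the average of their frequencies.

Suppose that $E\subset\mathcal H_d(M)$ and $\dist(o,\cdot)\le C(1+b)$. By unique continuation, $G_r$ is positive definite once $\{b<r\}$ is nonempty. Hadamard's inequality gives
\begin{equation}\label{growth}
\frac1N\log\det G_r\le 2d\log r+\log\Vol\{b<r\}+C_E\qquad\text{for large } r.
\end{equation}

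The next lemma is the trace argument of \cite{Li97}, with the volumes of small balls retained as in \cite{HW24}.

\begin{lem}\label{trace}
For $\lambda>1$,
\[
N\le C(n)\,\lambda^{U(r,\lambda r)}\int_{b<r}\frac{d\m(x)}{\m\big(B(x,\lambda r-b(x))\big)} .
\]
\end{lem}

\begin{proof}
Let $u_1,\dots,u_N$ be orthonormal for $G_{\lambda r}$. By the inequality of arithmetic and geometric means, $\int_{b<r}\sum u_i^2\ge N\lambda^{-U(r,\lambda r)}$. For each $x$, the number $\sum u_i(x)^2$ is the maximum of $u(x)^2$ over all $u\in E$ with $G_{\lambda r}(u,u)=1$. Now apply \eqref{mvi} on the ball $B(x,\lambda r-b(x))$, which lies in $\{b<\lambda r\}$.
\end{proof}

\section{Nonnegative Ricci curvature from potential functions}\label{sec:construct}

We first show how a convex function on a possibly incomplete manifold produces a smooth manifold with $\Ric\ge0$.

\begin{lem}\label{hyp}
Let $(Y,g_Y)$ be a Riemannian manifold, and let $K_Y(x)$ be the largest absolute value of a sectional curvature at $x$. Let $\psi$ be a smooth function without critical points. For an integer $l\ge2$ and $\ep>0$ put
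\[
Q=\n^2\psi-\tfrac2l\,d\psi\otimes d\psi,\qquad F=\ep^2\big(e^{-2\psi/l}-1\big).
\]
Assume that on $\{\psi\le0\}$
\begin{equation}\label{hypcond}
\Ric_Y+Q\ge0,\qquad |\n F|\le\ep,\qquad K_Y|\n F|^2g_Y\le\ep^2Q .
\end{equation}
Then $M=\{(x,y)\in Y\times\R^{l+1}:|y|^2=F(x)\}$ is a smooth hypersurface with $\Ric\ge0$.
\end{lem}

\begin{proof}
On $M$, the gradient of $|y|^2-F$ has squared length $Z=4F+|\n F|^2>0$. The Hessian of this function is $\frac2l(F+\ep^2)Q\oplus2g_{\R^{l+1}}\ge0$. So the shape operator $S$ of $M$ is nonnegative. With $\nu$ the unit normal, the Gauss equation reads
\[
\Ric_M(\xi,\xi)=\Ric_Y(\xi',\xi')-R_Y(\xi',\nu',\nu',\xi')+(\tr S)\la S\xi,\xi\ra-|S\xi|^2,
\]
where a prime denotes the component in $TY$.

By continuity we may assume $y\ne0$. The $l$ directions tangent to the sphere through $y$ are principal, with principal curvature $2Z^{-1/2}$. They have no component in $TY$. So $\Ric_M$ is nonnegative on them and has no mixed terms with their orthogonal complement. For $\xi$ in that complement,
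\[
(\tr S)\la S\xi,\xi\ra-|S\xi|^2\ge 2lZ^{-1/2}\la S\xi,\xi\ra\ge\frac{4(F+\ep^2)}{Z}Q(\xi',\xi').
\]
Since $|\nu'|^2=|\n F|^2/Z$, we obtain
\[
\Ric_M(\xi,\xi)\ge(\Ric_Y+Q)(\xi',\xi')+\frac{(4\ep^2-|\n F|^2)Q(\xi',\xi')-K_Y|\n F|^2|\xi'|^2}{Z}\ge0 .\qedhere
\]
\end{proof}

\subsection{The base and its potential function}
Given $3<k\le4$ and $q>2$, set
\[
a=k-3,\qquad \kappa=a/4,\qquad \gamma=q-1>1 .
\]
Let $\alpha$ be the smallest even integer with $\kappa(\alpha-1)\ge16$. Let $B=2\gamma(\gamma+\alpha+1)$, and let $l\ge96B$ be an integer. Since $\alpha\le67/a$, we may take $l=n-3$ for every $n$ allowed in Theorem \ref{main}, if $C_0$ is large enough.

For $0\le s<1$ and a small $\delta\in(0,1]$ define
\[
W=-\log(1-s^\alpha),\qquad \eta=se^{\gamma W},\qquad \Psi=BW+\tfrac12\kappa s^2,\qquad \phi=e^{\kappa\delta^2s^2/2}.
\]
Let $(s,\theta)$ be polar coordinates on the open unit disc $\mathbb D$. On $Y=\R\times\mathbb D$ take
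\begin{equation}\label{base}
g_Y=e^{2t}\left(\phi^2dt^2+\delta^2(ds^2+\eta^2d\theta^2)\right),\qquad \psi=-at+\Psi(s).
\end{equation}
Both are smooth at $s=0$ because $\alpha$ is even. With $\phi\equiv1$ the metric would be a cone. The factor $\phi$ makes the surfaces $\{s=\text{const}\}$ strictly convex, and this is what allows $a$ to be small while $B$ is large.

\begin{lem}\label{basecurv}
If $\delta$ is small enough, and then $\ep\in(0,1]$ is small enough, \eqref{hypcond} holds.
\end{lem}

\begin{proof}
Write $g_Y=e^{2t}\hat g$. The only nonzero component of $\hat\n^2t$ is $\hat\n^2t(\partial_t,\partial_s)=-\phi'/\phi$. The formulas for a conformal change in dimension three give
\begin{align*}
\Ric_Y&=\widehat{\Ric}-\hat\n^2t+dt\otimes dt-\phi^{-2}\hat g,\\
\n^2\psi&=\hat\n^2\psi-dt\otimes d\psi-d\psi\otimes dt-a\phi^{-2}\hat g .
\end{align*}
In the frame $E_1=\phi^{-1}\partial_t$, $E_2=\partial_s$, $E_3=\eta^{-1}\partial_\theta$, the nonzero entries are
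\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\n^2\psi&\Ric_Y\\ \hline
11& a\phi^{-2}+\kappa s\Psi' & -\kappa-\kappa s\eta'/\eta-\kappa^2\delta^2s^2\\
12& (a\kappa\delta^2s-\Psi')/\phi & \kappa\delta^2s/\phi\\
22& \Psi''-a\delta^2\phi^{-2} & -\eta''/\eta-\delta^2(\kappa+\kappa^2\delta^2s^2+\phi^{-2})\\
33& \Psi'\eta'/\eta-a\delta^2\phi^{-2} & -\eta''/\eta-\delta^2(\kappa s\eta'/\eta+\phi^{-2})
\end{array}
\]
Put $L=W'/s+W'^2$. Direct calculation gives
\begin{gather*}
W''=(\alpha-1)\frac{W'}s+W'^2\ge L,\qquad \frac{\eta'}\eta=\frac1s+\gamma W',\\
0\le\frac{\eta''}\eta=\gamma(\alpha+1)\frac{W'}s+\gamma(\gamma+1)W'^2\le\frac B2L .
\end{gather*}
We compare the two matrices in the table with
\[
\Lambda=\operatorname{diag}\big(\kappa+\kappa BsW',\ \kappa+BW'',\ \kappa+BL\big).
\]

First set $\delta=0$ in the table. The sum of the two matrices then has diagonal entries at least
\[
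2\kappa+\tfrac12\kappa BsW',\qquad \kappa+\tfrac12BW'',\qquad \kappa+\tfrac12BL,
\]
and its $12$ entry is $-\kappa s-BW'$. Since $\kappa sW'W''\ge16W'^2$, for real $\xi_1,\xi_2$ we have
\[
2\kappa s|\xi_1\xi_2|\le\tfrac32\kappa\xi_1^2+\tfrac23\kappa\xi_2^2,\qquad
2BW'|\xi_1\xi_2|\le\tfrac B4\big(\kappa sW'\xi_1^2+W''\xi_2^2\big).
\]
So the sum is at least $\Lambda/4$. The second matrix is nonpositive at $\delta=0$, so the first is also at least $\Lambda/4$.

Restoring $\delta$ changes the $11$ and $22$ entries by $O(\delta^2)$, and the $12$ and $33$ entries by $O(\delta^2(1+W'))$, uniformly in $s$. In each case the change is $O(\delta^2\sqrt{\Lambda_{ii}\Lambda_{jj}})$. Hence we can fix $\delta$ so that $\n^2\psi$ and $\Ric_Y+\n^2\psi$ are both at least $\Lambda/8$. Moreover, for $\xi=\sum\xi_iE_i$,
\[
d\psi(\xi)^2\le3\big(a^2\xi_1^2+\kappa^2\xi_2^2+B^2W'^2\xi_2^2\big)\le3B\Lambda(\xi,\xi).
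\]
Since $l\ge96B$, both $Q$ and $\Ric_Y+Q$ are at least $\Lambda/16\ge\frac{\kappa}{16}e^{-2t}g_Y$. This extends to $s=0$ by continuity.

On $\{\psi\le0\}$ we have $t\ge0$ and $W\le t/B$. Also $W'\le Ce^W$ and $W''\le Ce^{2W}$. In dimension three the Ricci tensor determines the curvature, so
\[
K_Y\le Ce^{-2t+2W},\qquad |\n F|^2\le C\ep^4e^{4t/l-2t+2W},
\]
with $C$ independent of $\ep$. As $4/l+4/B<2$, it follows that $|\n F|^2\le C\ep^4$ and $K_Y|\n F|^2\le C\ep^4e^{-2t}$. This gives the last two conditions in \eqref{hypcond} for small $\ep$.
\end{proof}

\subsection{Distance and volume}
Let $M$ be the manifold given by Lemmas \ref{hyp} and \ref{basecurv}. Until the end of Section \ref{sec:count}, constants may depend on $M$. The equation of $M$ can be written as
\[
at=\Psi(s)+\tfrac l2\log(1+|y|^2/\ep^2).
\]
So $M$ is a graph over $\mathbb D\times\R^{l+1}$, and it is diffeomorphic to $\R^n$. The group $O(2)\times O(l+1)$ acts on it by isometries.

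Put $b=e^t$. This function is proper on $M$. Its only critical point is its minimum $o=\{s=0,\,y=0\}$, where $b=1$. By \eqref{base}, on $M$ we have
\begin{equation}\label{grads}
|\n b|\le1,\qquad |\n s|\le\frac1{\delta b},\qquad |\n\theta|\le\frac1{\delta b\eta}.
\end{equation}
In particular $M$ is complete. Where $y\neq0$, its metric is
\begin{equation}\label{warped}
g_Y+d\sqrt F\otimes d\sqrt F+F\,g_{\mathbb S^l},\qquad\text{and}\quad \sqrt F\le b^{1/2}.
\end{equation}

The function $F$ increases with $b$ and decreases with $s$. So from any point of $M$ we may raise $b$, or lower $s$, keeping the other base coordinates and the direction of $y$ fixed. Along such a path $\sqrt F$ is monotone. Hence, within $\{b\le r\}$,
\begin{equation}\label{paths}
\text{length}\le 2|b_1-b_0|+r^{1/2}\qquad\text{or}\qquad \text{length}\le r|s_1-s_0|+r^{1/2},
\end{equation}
respectively, where the subscripts refer to the endpoints. Moving first to the axis $\{s=0\}$ and then along it, we get $b-1\le\dist(o,\cdot)\le5b$.

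By \eqref{warped}, the density of the volume with respect to $dv_Y\,dv_{\mathbb S^l}$ is
\[
F^{(l-1)/2}\big(F+\tfrac14|\n F|^2\big)^{1/2}\le\ep^le^{-\psi}.
\]
It is at least $c\,e^{-\psi}$ when $s\le\frac12$ and $b$ is large. Now $e^{-\psi}dv_Y=\delta^2e^{kt}\phi\,\eta\,e^{-\Psi}dt\,ds\,d\theta$, and $\eta e^{-\Psi}\le s$. Therefore
\begin{equation}\label{vol}
C^{-1}r^k\le\Vol\{b<r\}\le\int_{b<r}s^{-1}\le Cr^k\qquad(r\ge2).
\end{equation}
This proves the volume estimate in Theorem \ref{main}.

\section{The counting function on the examples}\label{sec:count}

\subsection{Lower bound of $h_d$}
We construct one harmonic function for each Fourier mode in $\theta$. Near $s=1$ the $\theta$-circles are very long. A high mode oscillates slowly there, and this limits its rate of growth.

\begin{prop}\label{modes}
There is a constant $C$ such that for every integer $j\ge1$, $M$ has a nonzero harmonic function $v(b,s)e^{ij\theta}$ of growth order at most $Cj^{1/q}$.
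\end{prop}

\begin{proof}
For large $R$ let $u$ be the harmonic function on $\{b<R\}$ with boundary values $s^je^{ij\theta}$. By uniqueness and symmetry, $u=v(b,s)e^{ij\theta}$ with $v$ real, and $v=0$ on the axis. Off the axis, $\Delta v=j^2|\n\theta|^2v$. So $v>0$ there by the maximum principle. Hence $v=|u|$ is subharmonic, and $v\cos j\theta$ is a positive harmonic function on the wedge $\{s>0,\ |\theta|<\pi/(2j),\ b<R\}$.

Let $x$ have coordinates $b=r\le R/2$, $s>0$ and $\theta=0$, and let $0<\sigma\le s/2$. By \eqref{grads}, a path from $x$ of length at most $\delta r\sigma/2$ stays in the region $r/2<b<2r$, and changes $s$ by at most $\sigma$. Since $\eta$ is increasing, the wedge contains the ball about $x$ of radius
\[
\frac{\delta r}2\min\Big\{\sigma,\frac{\eta(s-\sigma)}j\Big\}.
\]
The Cheng--Yau gradient estimate \cite{CY75} bounds $|\n\log v|(x)$ by $C(n)$ divided by this radius. Taking $\sigma=s/2$ and using $\eta(s)\ge s$, we get
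\begin{equation}\label{rough}
|\n\log v|\le\frac{Cj}{bs}\qquad\text{on }\{s>0,\ b\le R/2\}.
\end{equation}

Next put $\rho=\frac14j^{-1/q}$. Choose $r_j\ge2$ so that $F\ge\ep^2$ whenever $b\ge r_j$ and $s\le1-\rho$. In that region $|d\sqrt F|\le\frac12$. For $r\ge r_j$ let $x_r\in M$ be the point with $b=r$, $s=1-\rho$, $\theta=0$ and $y$ in a fixed direction. The curve $r\mapsto x_r$ has speed at most $2$. Take $\sigma=\rho$ above. Since $\eta(1-2\rho)\ge c\rho^{-\gamma}$ and $1/j=(4\rho)^{\gamma+1}$, the radius is at least $c\rho r$. Therefore
\begin{equation}\label{fine}
\Big|r\frac d{dr}\log v(x_r)\Big|\le Cj^{1/q}\qquad(r_j\le r\le R/2),
\end{equation}
with $C$ independent of $j$ and $R$.

It remains to pass from this curve to all of $M$. Here constants $C_j\ge1$ that depend on $j$, but not on $r$ or $R$, do no harm. Let $r_j\le r\le R/6$ and $r\le b(x)\le3r$. Join $x$ to $\{s=1-\rho\}$ at fixed $b$, and then move to the level $b=r$. Integrating \eqref{rough} along this path, and using \eqref{paths} on any part where $s>1-\rho$, gives
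\[
v(x)\le C_j\,s(x)^{-C_j}\,v(x_r).
\]
Nonnegative subharmonic functions satisfy the mean value inequality \eqref{mvi} with any exponent in $(0,2]$ in place of $2$, with a constant depending also on the exponent \cite{LS84}. We apply it to $v$ with exponent $1/C_j$, on balls of radius $r$ centered on $\{b=2r\}$. By \eqref{vol} and volume doubling these balls have volume at least $cr^k$. Using \eqref{vol} again, then the maximum principle and \eqref{fine}, we find
\[
\max_{b\le2r}v\le C_j'\,v(x_r)\le C_j'\,v(x_{r_j})\,(r/r_j)^{Cj^{1/q}} .
\]
Normalize $v(x_{r_j})=1$ and let $R\to\infty$ along a subsequence. The limit is the required function.
\end{proof}

The real parts of these functions, together with the constant $1$, are linearly independent. Those with $Cj^{1/q}\le d$ lie in $\mathcal H_d(M)$. Hence $h_d(M)\ge cd^q$ for all $d\ge1$.

\subsection{Upper bound of $h_d$: end of the proof of Theorem \ref{main}}
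Let $E\subset\mathcal H_d(M)$ have finite dimension $N$, and let $\lambda=1+1/d$. By \eqref{growth} and \eqref{vol}, there are arbitrarily large $r$ with $U(r,\lambda r)\le2d+5$. Fix such an $r\ge d^2$. Then $\lambda^{U(r,\lambda r)}\le e^7$. Split $\{b<r\}$ into the shells
\[
A_\sigma=\{b<r,\ \sigma r\le\lambda r-b<2\sigma r\},\qquad \sigma=2^i/d\le2,\quad i\ge0.
\]

We claim that $A_\sigma$ is covered by $C\sigma^{-q}$ balls of radius $C\sigma r$. Starting from a point of $A_\sigma$, raise $b$ to $r$. Lower $s$ to the next of the values $s_j=\max\{1-j\sigma,0\}$, $j\ge1$. Move $\theta$ to a net of spacing $\sigma/\eta(s_j)$, and rotate $y$ to a fixed direction. By \eqref{warped} and \eqref{paths} the total length is at most $C\sigma r$, because $r^{1/2}\le\sigma r$. Since $\eta(s_j)\le(j\sigma)^{-\gamma}$ and $\gamma>1$, the number of possible endpoints is at most
\[
\sum_{1\le j\le1+1/\sigma}\big(1+2\pi\sigma^{-1}(j\sigma)^{-\gamma}\big)\le C\sigma^{-q}.
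\]
This proves the claim.

By volume doubling, the integral of $1/\Vol B(x,\sigma r)$ over each of these balls is at most $C$. So Lemma \ref{trace} gives $N\le C\sum_\sigma\sigma^{-q}\le Cd^q$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{box}
Fix a small $\sigma$ and let $r$ be large. Take points with $s=1-\sigma$, with $b\in[r,2r]$ spaced by $\sigma r$, and with $\theta$ spaced by $\sigma^q$. By \eqref{grads} their mutual distances are at least $c\sigma r$. So every asymptotic cone of $M$ contains a ball of lower box dimension at least $q+1$, although $k(M)\le4$.
\end{remark}

\section{The heat kernel potential on asymptotic cones}\label{sec:cones}

From now on $M^n$ is any complete noncompact manifold with $\Ric\ge0$, and $k=k(M)$.

Let $\mathcal X$ be the space of pointed $\mathrm{RCD}(0,n)$ spaces $(X,\dist,\m,o)$ with $\m(B(o,1))=1$. It is compact in the pointed measured Gromov--Hausdorff topology. Let $S_\tau$ be the continuous flow on $\mathcal X$ that multiplies distances by $e^{-\tau}$ and renormalizes the measure. The asymptotic cones of $M$ are the limit points of $S_\tau M$ as $\tau\to\infty$. They form a compact invariant set $\mathcal C$ of noncompact spaces.

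Choose $L_i\to\infty$ with $L_i^{-1}\log V(e^{L_i})\to k$. After passing to a subsequence,
\begin{equation}\label{nu}
\frac1{L_i}\int_0^{L_i}\delta_{S_\tau M}\,d\tau\ \rightharpoonup\ \nu,
\end{equation}
where $\nu$ is an invariant probability measure on $\mathcal C$. The function $\log\m(B(o,e))$ is continuous on $\mathcal X$, and at $S_\tau M$ it equals $\log V(e^{\tau+1})-\log V(e^\tau)$. Hence
\begin{equation}\label{meanvol}
\int\log\m(B(o,e))\,d\nu=k .
\end{equation}

\subsection{Known facts}
We use the following results for $X\in\mathcal C$. Write $p_t(x,z)$ for the heat kernel, $P_t(z)=p_t(z,z)$ and $|z|=\dist(o,z)$.

\smallskip
\noindent(F1) There is an integer $m=m(X)\in[1,n]$, the \emph{essential dimension}, such that almost every point is regular, meaning that its tangent cone is $\R^m$ with Lebesgue measure \cite{CN12,MN19,BS20}. The metric tensor $g$ satisfies $\tr g=|g|^2=m$. The function $m(X)$ is lower semicontinuous \cite{Ki19}. If $m=1$, then $X$ is a line or a half-line, and $\m$ has a positive continuous density in its interior \cite{KL16}.

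\smallskip
\noindent(F2) For $0<\beta\le1$ and $i\ge0$, with $C=C(n,\beta,i)$,
\[
p_t(x,z)\ge\frac{e^{-\dist(x,z)^2/((4-\beta)t)}}{C\,\m(B(z,\sqrt t))},\qquad
t^i|\partial_t^ip_t|+t^{i+\frac12}|\n\partial_t^ip_t|\le\frac{Ce^{-\dist(x,z)^2/((4+\beta)t)}}{\m(B(z,\sqrt t))} .
\]
See \cite{JLZ16}, and \cite{Da97} for time derivatives. Heat kernels converge locally uniformly along convergent sequences in $\mathcal X$ \cite{AHT18}.

\smallskip
\noindent(F3) A \emph{test function} is a bounded Lipschitz function $w\in D(\Delta)$ with $\Delta w\in W^{1,2}\cap L^\infty$. Suppose that $w$ agrees locally with test functions, and that $\varphi\ge0$ is a compactly supported test function. The Bochner inequality of \cite{Gi18,Han18} gives
\[
\mathcal R(w;\varphi):=\int\Big(\tfrac12|\n w|^2\Delta\varphi+\Delta w\,\dv(\varphi\n w)-\varphi|\n^2w|^2\Big)\ge\frac1n\int\varphi\,(\Delta w-\tr\n^2w)^2 .
\]
In general $\Delta w\ne\tr\n^2w$, because $\m$ carries a weight. The definition of the Hessian gives, for test functions $u,v$ one of which has compact support, the first variation formula
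\begin{equation}\label{rellich}
\int\Delta u\la\n w,\n v\ra+\Delta v\la\n w,\n u\ra=\int\Delta w\la\n u,\n v\ra-2\n^2w(\n u,\n v).
\end{equation}

\smallskip
\noindent(F4) Put
\[
\Pi_s(z)=\frac{2s}{P_s(z)}\int d_zp_{s/2}(x,z)\otimes d_zp_{s/2}(x,z)\,d\m(x),\qquad m_s(z)=-\frac{2s\,\partial_sP_s(z)}{P_s(z)} .
\]
Both are bounded by $C(n)$, by (F2). As $s\to0$, $\Pi_s\to g$ in $L^2_{\rm loc}$. This is the convergence theorem of \cite{AHPT21}, proved for noncompact spaces in \cite{BGHZ23}. It is stated there with a multiple of $\m(B(z,\sqrt s))$ in place of $1/P_s(z)$, and the ratio of the two tends to its Euclidean value at regular points. Also $m_s\to m$ at regular points. Indeed, the functions $\lambda\mapsto P_{\lambda s}(z)/P_s(z)$ are convex and converge to $\lambda^{-m/2}$, so their derivatives converge.

\smallskip
Integrations by parts over all of $X$ are justified below by (F2) and the cutoff functions with bounded gradient and Laplacian from \cite{MN19}.

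\subsection{The potential function and the tensor $T$}
\begin{definition}
On $X\in\mathcal C$ let $p=p_t(o,\cdot)$ and $d\mu_t=p\,d\m$. Define
\[
f=-t\log p,\qquad T=\tfrac12g-\n^2f,\qquad H(t)=-\int\log p\,d\mu_t,\qquad K(t)=2tH'(t).
\]
\end{definition}

At $t=1$, (F2) gives $|\n f|+|\Delta f|\le C(n,\beta)e^{\beta|z|^2}$ for every $\beta>0$. So we may take $\varphi=p$ in (F3). Since $\dv(p\n f)=-t\Delta p$, differentiating $H$ gives
\[
K=2\int\Delta f\,d\mu_t,\qquad
\tfrac14(K-tK')=-\tfrac12t^2H''=\int\big(\tfrac12|\n f|^2-t\Delta f\big)\Delta p\,d\m .
\]
The last integral equals $\int|\n^2f|^2d\mu_t+\mathcal R(f;p)$. This is the computation behind Ni's entropy formula \cite{Ni04}. In particular,
\begin{equation}\label{L2}
\int\big(|\n^2f|^2+(\Delta f)^2\big)d\mu_t\le C(n).
\end{equation}
Since $|\n^2f|^2=|T|^2-\tr T+m/4$, we obtain
\begin{equation}\label{entropy}
\int|T|^2d\mu_t+\mathcal R(f;p)=\tfrac14(K-tK'-m)+\int\tr T\,d\mu_t .
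\end{equation}

The last term has no sign. We now show that it is a limit of derivatives of scale invariant quantities. The calculation is a diagonal version of the commutator formula of Ambrosio and Trevisan \cite{AT14}.

\begin{lem}[Key lemma]\label{key}
For $\ep>0$ let
\[
\Phi_\ep(t)=H(t)+\int\log P_{\ep t}\,d\mu_t .
\]
Then $|t\Phi_\ep'(t)|\le C(n)$ for $\ep\le\ep(n)$, and $t\Phi_\ep'(t)\to-\int\tr T\,d\mu_t$ as $\ep\to0$.
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Write $s=\ep$, $\mu=\mu_1$, $P=P_s$ and $\omega=p/P$. Then
\begin{equation}\label{Phi1}
\Phi_\ep'(1)=\int\big(\Delta f-\tfrac12m_s\big)d\mu+\int\omega\la\n f,\n P\ra\,d\m .
\end{equation}

To compute the last integral, let $0<r\le s/2$, and put $u=p_r(x,z)$ and $v=p_{s-r}(x,z)$. All derivatives below are taken in $z$. Define
\[
J(r)=\iint\omega(x)\,u\,\la\n f,\n v\ra\,d\m(z)\,d\m(x).
\]
Write $v=\int p_{s/2-r}(x,y)p_{s/2}(y,z)\,d\m(y)$ and integrate first in $x$. Since $P(z)=\int p_{s/2}(y,z)^2d\m(y)$, we see that $J(0+)=\frac12\int\omega\la\n f,\n P\ra$. At $r=s/2$ we have $u=v$, so
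\[
2J(s/2)=-\iint\omega(x)\,\Delta f\,uv .
\]
Using $\partial_ru=\Delta u$, $\partial_rv=-\Delta v$, one integration by parts and \eqref{rellich}, we get
\[
J'(r)=\iint\omega(x)\Big(\Delta f\,\big(\la\n u,\n v\ra+u\Delta v\big)-2\n^2f(\n u,\n v)\Big).
\]
The integral we want is $2J(s/2)-2\int_0^{s/2}J'(r)\,dr$.

Replace $\omega(x)$ by $\omega(z)$ in this expression, and call the error $\mathcal E_s$. By the semigroup property, for every $r\in(0,s/2]$,
\[
\int uv\,d\m(x)=P,\qquad \int u\Delta v\,d\m(x)=-\frac{m_sP}{2s},\qquad \int du\otimes dv\,d\m(x)=\frac{P}{2s}\Pi_s .
\]
Substituting in \eqref{Phi1}, the terms $\int\Delta f\,d\mu$ cancel, and we are left with
\begin{equation}\label{Phi2}
\Phi_\ep'(1)=\int\Big(\la\n^2f,\Pi_s\ra-\tfrac12m_s-\tfrac12\Delta f\,(\tr\Pi_s-m_s)\Big)d\mu+\mathcal E_s .
\end{equation}
By (F4) and \eqref{L2}, this integral is bounded by $C(n)$ and tends to $\int(\tr\n^2f-\frac m2)\,d\mu=-\int\tr T\,d\mu$.

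It remains to estimate $\mathcal E_s$. By (F2),
\[
v+\sqrt s\,|\n v|+s|\Delta v|\le CP(z)e^{-\dist(x,z)^2/(5s)},\qquad \int\big(u+\sqrt r\,|\n u|\big)d\m(x)\le C .
\]
Since $\int_0^{s/2}(rs)^{-1/2}dr\le2$, it follows that
\[
|\mathcal E_s|\le C\int\big(|\n^2f|+|\Delta f|\big)\,e_s\,d\mu,\qquad
e_s(z)=\sup_x\Big|\frac{\omega(x)}{\omega(z)}-1\Big|\,e^{-\dist(x,z)^2/(5s)} .
\]
Volume comparison and (F2), with $\beta$ small, give
\[
\frac{\omega(x)}{\omega(z)}\le C\Big(1+\frac{\dist(x,z)}{\sqrt s}\Big)^n\exp\Big(\frac{|z|^2}{20}+C\dist(x,z)^2\Big).
\]
So for $s\le\ep(n)$ we have $e_s\le Ce^{|z|^2/20}$, and this majorant has $L^2(\mu)$ norm at most $C(n)$.

The same bound shows that points with $\dist(x,z)\ge A\sqrt s$ contribute at most $C_ze^{-A^2/10}$ to $e_s(z)$. If $z$ is regular and $A$ is fixed, then $\omega(x)/\omega(z)\to1$ uniformly on $B(z,A\sqrt s)$. This is because $p$ is continuous and the rescaled heat kernels converge to that of $\R^m$. Hence $e_s\to0$ almost everywhere, and so in $L^2(\mu)$. By \eqref{L2}, $|\mathcal E_s|\le C(n)$ and $\mathcal E_s\to0$.
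\end{proof}

\subsection{The dimension of asymptotic cones: proof of Theorem \ref{cones}}
We prove a more precise statement.

\begin{prop}\label{avg}
We have $\int m\,d\nu\le k$. If equality holds, then $\nu$-almost every $X$ is an $\mathrm{RCD}(0,m(X))$ space.
\end{prop}

\begin{proof}
For a function of $t$, let $[\,\cdot\,]$ denote its value at $e^2$ minus its value at $1$. Integrate \eqref{entropy} against $dt/t$ and apply Lemma \ref{key}:
\begin{equation}\label{D}
\begin{split}
\mathcal D(X)&:=\int_1^{e^2}\Big(\int|T|^2d\mu_t+\mathcal R(f;p)\Big)\frac{dt}t\\
&\phantom{:}=\tfrac12[H]-\tfrac14[K]-\tfrac12m-\lim_{\ep\to0}[\Phi_\ep].
\end{split}
\end{equation}
By (F2), $H(t)$ and $\Phi_\ep(t)$ are continuous functions of $X\in\mathcal C$, and $K(t)$ is bounded and Borel. The values of $K$ and $\Phi_\ep$ for $X$ at time $e^2$ equal their values for $S_1X$ at time $1$. For $H$ the first value exceeds the second by $\log\m(B(o,e))$.

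Since $\nu$ is invariant, $[K]$ and $[\Phi_\ep]$ therefore have mean zero, and $[H]$ has mean $k$ by \eqref{meanvol}. Lemma \ref{key} allows dominated convergence as $\ep\to0$, so
\[
k-\int m\,d\nu=2\int\mathcal D\,d\nu\ge0 .
\]

Suppose that equality holds. Then for almost every $X$ there is a time $t$ at which $T=0$ and $\mathcal R(f;p)=0$. By (F3), $\Delta f=\tr\n^2f=m/2$. Let $\varphi\ge0$ be a compactly supported test function. Since $\varphi\le Cp$ and $\mathcal R(f;\cdot)$ is linear and nonnegative, $\mathcal R(f;\varphi)=0$. So $f$ lies in the kernel of the nonnegative quadratic form $\mathcal R(\cdot\,;\varphi)$. Polarizing, and using that $\Delta f$ is constant and $\n^2f=\frac12g$, we get for every test function $w$
\[
\int\varphi\tr\n^2w=\int\Delta\varphi\la\n f,\n w\ra+\Delta w\la\n f,\n\varphi\ra+\frac m2\varphi\Delta w .
\]
By \eqref{rellich} the right side equals
\[
\int\Big(\frac m2-1\Big)\la\n\varphi,\n w\ra+\frac m2\varphi\Delta w=\int\varphi\Delta w .
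\]
Thus $\Delta w=\tr\n^2w$, and so $|\n^2w|^2\ge(\Delta w)^2/m$. As in \cite{Han18,BGHZ23}, (F3) now gives the Bochner inequality with curvature $0$ and dimension $m$. By \cite{EKS15}, $X$ is an $\mathrm{RCD}(0,m)$ space.
\end{proof}

\section{Manifolds with at most quadratic volume growth}\label{sec:quad}

In this section the frequency is taken with $b=\dist(o,\cdot)$. It need not be monotone, but it is bounded at most scales. This is enough to move a space of harmonic functions to an asymptotic cone without losing dimension.

\begin{lem}\label{transfer}
Let $E\subset\mathcal H_d(M)$ have finite dimension $N\ge1$. Let $\mathcal A\subset\mathcal C$ be closed, with $\nu(\mathcal A)>\beta>0$. Then for some $X\in\mathcal A$ there is an $N$-dimensional space of harmonic functions on $B(o,e)\subset X$ with
\[
U(1,e)\le U_0:=(2d+k)/\beta .
\]
\end{lem}

\begin{proof}
By \eqref{growth}, the mean of the nonnegative function $U(e^\tau,e^{\tau+1})$ over $\tau\in[0,L_i]$ is at most $2d+k+o(1)$. So it exceeds $U_0$ on a fraction at most $\beta+o(1)$ of this interval. By \eqref{nu}, $S_\tau M$ lies in any given neighborhood of $\mathcal A$ on a fraction at least $\nu(\mathcal A)-o(1)$. Hence there are $\tau_j\to\infty$ with $S_{\tau_j}M\to X\in\mathcal A$ and $U(e^{\tau_j},e^{\tau_j+1})\le U_0$.

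On $S_{\tau_j}M$ choose a basis of $E$ that is orthonormal for $G_1$ and orthogonal for $G_e$. The diagonal entries of $G_e$ are at least $1$, and their product is at most $e^{NU_0}$. By \eqref{mvi} and the gradient estimate of \cite{CY75}, a subsequence of these bases converges locally uniformly on $B(o,e)$. The limits are harmonic \cite{AH18} and orthonormal on $B(o,1)$. Lower semicontinuity of the $L^2$ norms on $B(o,e)$ and Hadamard's inequality give $\det G_e\le e^{NU_0}$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Let $k\le2$, and let $E\subset\mathcal H_d(M)$ have finite dimension $N\ge1$.

Suppose first that the closed set $\{m=1\}$ has positive $\nu$-measure. By Proposition \ref{avg}, this is always so when $k<2$. Lemma \ref{transfer} and (F1) give $N$ independent harmonic functions on an interval with a positive density $w$. Each of them satisfies $wu'=\text{const}$. Hence $N\le2$, which proves (1).

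Otherwise $m\ge2$ almost everywhere. Then $k=2$ and equality holds in Proposition \ref{avg}. So the closed set of $\mathrm{RCD}(0,2)$ spaces in $\mathcal C$ has full measure. Apply Lemma \ref{transfer} to it with $\beta=\frac12$. Put $J=\lceil4d+4\rceil$ and $\lambda=e^{1/J}$. For some $r\in\{1,\lambda,\dots,\lambda^{J-1}\}$ we have $U(r,\lambda r)\le J$, and so $\lambda^{U(r,\lambda r)}\le e$.

The Bishop--Gromov inequality on $X$ now holds with exponent $2$. For $|x|<e$ and $0<\rho\le e$ it gives
\[
\m(B(x,\rho))\ge\rho^2/16,\qquad \m\{r-\rho\le|x|<r\}\le2e\rho .
\]
Apply Lemma \ref{trace} with $n=2$, and split the integral into dyadic shells:
\[
N\le C\int_{|x|<r}\frac{d\m(x)}{(\lambda r-|x|)^2}\le\frac{C}{\lambda-1}\le CJ .
\]
The constants here are absolute, and (2) follows.
\end{proof}

\end{document}
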